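\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\eps{\varepsilon}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Congruences modulo arbitrary prime powers for meromorphic modular forms with a supersingular pole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Bringmann, Guerzhoy, Kane, Mertens and Rolen recently showed that a meromorphic cusp form $F$ of weight $k$, whose pole is supersingular at a prime $p\geq5$, satisfies
$(F-f)|U_p^m\equiv0\pmod{p^{(k-2)m/2-\eps}}$
for some cusp form $f$ and an unspecified constant $\eps$. They left open whether this extends to $p=2,3$, and whether $\eps$ is always $0$, as their computations suggest. We answer both questions. The congruence holds for every prime, with an explicit $\eps$. For simple poles it holds with $\eps=0$ whenever $p$ is ordinary in weight $k$, and in particular for all $p$ when $k=4,6,8,10,14$. In general, however, $\eps=0$ is false: it can fail as soon as the order of the pole exceeds $k/2$, and it fails for simple poles when $k=16$ and $p=59$.

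\section{Introduction}

The subject of this paper is the divisibility, by arbitrary powers of a prime, of the Fourier coefficients of modular forms for $\mathrm{SL}_2(\Z)$ with a pole in the upper half-plane. Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$, and put
\[
E_0:=1,\qquad \Delta:=\frac{E_4^3-E_6^2}{1728},\qquad j:=\frac{E_4^3}{\Delta}.
\]
A meromorphic cusp form is a meromorphic modular form that vanishes at infinity. For example,
\[
\frac{\Delta}{E_6}=\frac{E_6}{j-1728}=q+480q^2+258804q^3+\cdots
\]
is a meromorphic cusp form of weight $6$. For a prime $p$, the Atkin operator is given by
$\left(\sum a(n)q^n\right)|U_p:=\sum a(pn)q^n$.

For forms with poles only at the cusp, congruences under the iterates of $U_p$ go back to the work of Lehner \cite{Lehner} and Atkin \cite{Atkin} on $j$. The meromorphic case is more recent. Li and Neururer \cite{LN} and Pa\c{s}ol and Zudilin \cite{PZ} studied certain ``magnetic'' forms, such as $\Delta/E_4^2$, whose $n$th coefficient is divisible by $n^{(k-2)/2}$. Zhang \cite{Zhang} obtained further examples and made conjectures relating the coefficients to the elliptic curve at the pole. Allen, Long and Saad \cite{ALS} and Bordignon \cite{Bordignon} used $p$-adic cohomology to derive congruences of Atkin and Swinnerton-Dyer type, which also bear on this divisibility when $p$ is large compared with $k$.

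Very recently, Bringmann, Guerzhoy, Kane, Mertens and Rolen \cite{BGKMR} found numerically that, for primes $p>3$ with $p\equiv3\pmod4$ and for $m\geq1$,
\begin{align}
\frac{\Delta}{E_6}\Big|U_p^{2m}&\equiv0\pmod{p^{4m}},\label{c1}\\[4pt]
\left(\frac{E_4^3\Delta}{E_6^2}-c_p\Delta\right)\Big|U_p^{2m}&\equiv0\pmod{p^{10m}}\label{c2}
\end{align}
with some $c_p\in\Z_p$, and that for $k\in\{4,6,8,10,14\}$,
\begin{align}\label{c3}
\frac{\Delta E_k}{21952E_4^3-9938375\Delta}\Big|U_5^{2m}\equiv0\pmod{5^{(k-2)m}}.
\end{align}
In each case the pole corresponds to an elliptic curve over $\Q$ with good supersingular reduction at the prime in question. For $p\geq5$ and any integral meromorphic cusp form $F$ of weight $k$ whose only pole is of this kind, they proved that there are a cusp form $f$ over $\Q_p$ and a constant $\eps\geq0$ such that
\begin{align}\label{main}
(F-f)|U_p^m\equiv0\pmod{p^{(k-2)m/2-\eps}}\qquad\text{for all }m\geq0.
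\end{align}

Two questions are left open in the remarks after their theorem. The first is whether \eqref{main} holds for $p=2,3$. On the second they wrote: ``Within the range of our numerical calculations, it appears that $\eps$ is always $0$. However, our methods do not allow us to show $\eps=0$ in any specific case''. They record $\eps=0$ as known for the special forms of \cite{PZ,Zhang}. We shall answer both questions.

Throughout, $p$ is any prime, $k\geq4$ is even, and
\[
k=12\ell+k',\qquad k'\in\{0,4,6,8,10,14\},
\]
so that the space $S_k$ of cusp forms has dimension $\ell$. Let $K$ be a finite unramified extension of $\Q_p$, with ring of integers $R$. Let $j_0\in R$ be the invariant of an elliptic curve over $K$ with good supersingular reduction. Put $\delta=12$ if $p=2$ and $\delta=6$ if $p=3$. For $p\geq5$, put $\delta=3$ if $j_0\equiv0$, $\delta=2$ if $j_0\equiv1728\pmod p$, and $\delta=1$ otherwise.

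For $r\geq1$, let $\M_{k,r}(j_0)$ be the set of $F\in qR[[q]]$ such that $(j-j_0)^rF$ is a weakly holomorphic modular form of weight $k$. Thus orders of poles are measured in the variable $j$. For such $F$, let $\eps(F)$ be the least $\eps\geq0$ for which \eqref{main} holds with some $f\in S_k(K)$. We call $p$ \emph{ordinary in weight $k$} if the Hecke operator $T_p$ is invertible on $S_k(\Z_p)$. This holds for every $p$ when $k\in\{4,6,8,10,14\}$, since then $S_k=0$.

Our results are the following.

\begin{theorem}\label{Th-1}
There is an integer $\sigma=\sigma(p,k)\geq0$, given by \eqref{sigma} and equal to $0$ if $p$ is ordinary in weight $k$, such that every $F\in\M_{k,r}(j_0)$ satisfies
\[
\eps(F)\leq\frac{k-2}{2}\,b+\sigma,
\]
where $b$ is the least non-negative integer with $2p^b>\delta(r-1)$. In particular, $\eps(F)=0$ if $r=1$ and $p$ is ordinary in weight $k$.
\end{theorem}

\begin{corollary}\label{Cor}
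The congruences \eqref{c1} and \eqref{c3} are true. The congruence \eqref{c2} is true for $p=7$ and for every prime $p\equiv3\pmod4$ with $p\nmid\tau(p)$, where $\tau$ is Ramanujan's function.
\end{corollary}

The next two theorems show that $\eps=0$ requires both a bound on the pole and a condition on $T_p$.

\begin{theorem}\label{Th-2}
Suppose that $p$ is ordinary in weight $k$, that $k\leq2p+2$, and that $\delta=1$. For $1\leq r\leq k-1$ and $F\in\M_{k,r}(j_0)$,
\[
\eps(F)\leq\max\{0,\ r-k/2\},
\]
with equality for $F=\Delta^\ell E_{k'}/(j-j_0)^r$.
\end{theorem}

\begin{theorem}\label{Th-3}
{\rm(1)} Suppose that $k\leq p+1$ and $[K:\Q_p]=2$. Then $\eps(F)=0$ for all $j_0$ and all $F\in\M_{k,1}(j_0)$ if and only if $p$ is ordinary in weight $k$.

{\rm(2)} Let $p=59$ and $K=\Q_{59}$. Then $\eps\big(\Delta E_4/(j-j_0)\big)>0$ for every $j_0$. For example, $\eps(\Delta^2/E_4^2)>0$.
\end{theorem}

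The proof of \eqref{main} in \cite{BGKMR} uses the asymptotic spectral expansion of overconvergent forms, which gives no control of $\eps$. We instead treat the position of the pole as a variable. Up to a cusp form, a Hecke operator replaces the pole by its isogenous points, and the theory of the canonical subgroup gives the valuation of each new residue.

The first step extends the Hecke symmetry of Asai, Kaneko and Ninomiya \cite{AKN} by means of the duality between weights $k$ and $2-k$ (see Duke and Jenkins \cite{DJ}). The second rests on a theorem of Katz and Lubin \cite{Katz}. The height $1/2$ that appears below is the threshold for semistability in the sense of Fargues \cite{Fargues}.

Sect.~2 recalls what we need about modular forms and canonical subgroups. In Sect.~3 we estimate the Hecke translates of a generating function and prove Theorem \ref{Th-1} and Corollary \ref{Cor}. Theorems \ref{Th-2} and \ref{Th-3} are proved in Sect.~4.

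\section{Preliminaries}

Let $v$ be the valuation of $\C_p$ with $v(p)=1$. The valuation of a $q$-series is the infimum of the valuations of its coefficients. If $A(X)=\sum a_i(X-X_0)^i$ is a polynomial and $\rho\in\Q$, then
\begin{align}\label{gauss}
\min_{v(X-X_0)\geq\rho}v(A(X))=\min_i\,\big(v(a_i)+i\rho\big).
\end{align}
The minimum is attained at every point of the circle $v(X-X_0)=\rho$ outside finitely many of its residue classes.

Put $\theta:=q\,d/dq$ and
\[
\nu:=\frac{k-2}{2},\qquad \psi:=\Delta^\ell E_{k'},\qquad \phi_0:=\frac{E_{14-k'}}{\Delta^{\ell+1}}.
\]
The weakly holomorphic forms of weights $k$ and $2-k$ are the series $\psi P(j)$ and $\phi_0P(j)$ respectively, with $P$ a polynomial. Moreover,
\begin{align}\label{dj}
\psi\phi_0=E_4^2E_6/\Delta=-\theta j.
\end{align}
The forms $\psi j^i$ with $0\leq i<\ell$ are a basis of $S_k(\Z)$. Hence, for a power series $G$ without constant term, there is a unique cusp form $\Pi G$ of weight $k$ such that
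\[
\Pi^\perp G:=G-\Pi G=O(q^{\ell+1}).
\]
Both $\Pi$ and $\Pi^\perp$ are defined over $\Z$.

The Hecke operators $T_M$ of weight $k$ act on all such series $G$. With $(G|V_p)(q):=G(q^p)$, we have for $m\geq1$,
\begin{align}
G|T_{p^{m+1}}&=G|T_{p^m}|T_p-p^{k-1}G|T_{p^{m-1}},\label{rec}\\
G|U_p^m&=G|T_{p^m}-p^{k-1}G|T_{p^{m-1}}|V_p.\label{UT}
\end{align}

For $\phi$ weakly holomorphic of weight $2-k$, let $\{\phi,G\}$ be the constant term of $\phi G$. It vanishes when $G\in S_k$, because by \eqref{dj} the product is then a derivative. Define
\[
(\phi|T_M^*)(z):=\sum_{ad=M}\ \sum_{c\bmod d}d^{k-2}\phi\left(\frac{az+c}{d}\right).
\]
This is $M^{k-1}$ times the usual Hecke operator of weight $2-k$. A comparison of $q$-expansions gives
\begin{align}\label{adj}
\{\phi,G|T_M\}=\{\phi|T_M^*,G\}.
\end{align}

Let $\E$ be an elliptic curve over $\C_p$ with good reduction. We evaluate modular forms at $\E$ using a generator $\omega$ of its integral differentials, so that $\Delta(\E)$ is a unit. For a finite subgroup $C$ of $\E$, let $\omega_C$ be such a generator on $\E/C$. Define $\mu_C$ by requiring that the dual isogeny $\E/C\to\E$ pull $\omega$ back to $\mu_C\omega_C$. Then $v(\mu_C)$ is additive along chains of isogenies, and the definition of $T_M^*$ reads
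\begin{align}\label{geom}
(\phi|T_M^*)(\E)=\sum_{|C|=M}\mu_C^{k-2}\phi(\E/C).
\end{align}

The Hodge height $h(\E)\in[0,1]$ is the valuation of the Hasse invariant of $\E$, truncated at $1$. Since $K$ is unramified, the curve with invariant $j_0$ has height $1$. For $p\geq5$, the Hasse invariant is the reduction of $E_{p-1}$, and
\begin{align}\label{hasse}
E_{p-1}\equiv\Delta^{\lfloor p/12\rfloor}E_4^{\alpha_0}E_6^{\beta_0}\prod_{s\neq0,1728}(j-s)\pmod p.
\end{align}
Here $s$ runs over the supersingular invariants, and $\alpha_0,\beta_0\in\{0,1\}$ record whether $0$ and $1728$ are supersingular; see \cite{KZ}.

For each supersingular $s$ we fix an unramified lift $j_s$. We take $j_s=0$ if $p=2$ and $j_s=1728$ if $p=3$. For $p\geq5$ we lift $0$ and $1728$ to themselves.

\begin{lemma}\label{height}
If $j(\E)$ and $j_0$ both reduce to $s$, then $h(\E)=\min\{1,\ v(j(\E)-j_s)/\delta\}$. In particular, $v(j_0-j_s)\geq\delta$.
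\end{lemma}

\pf For $p\geq5$, use \eqref{hasse} together with $j=E_4^3/\Delta$ and $j-1728=E_6^2/\Delta$. For $p=2$ and $p=3$, the curve has a model $y^2+axy+y=x^3$ or $y^2=x^3+ax^2+x$ respectively, with $v(a)>0$ and Hasse invariant $a$. The assertion follows from the respective formulas
\[
j=\frac{a^3(a^3-24)^3}{a^3-27},\qquad j-1728=\frac{64a^2(2a^2-9)^2}{a^2-4}.
\]
\qed

The next theorem is due to Katz and Lubin \cite[Theorem 3.10.7]{Katz}; see also \cite[Theorem 3.3]{Buzzard}.

\begin{theorem}\label{KL}
Let $h=h(\E)>0$, and let $C\subset\E$ have order $p$. If $h<p/(p+1)$, then $\E$ has a distinguished subgroup $H$ of order $p$, called canonical.
\begin{enumerate}
\item[\rm(1)] If $h<p/(p+1)$ and $C\neq H$, then $h(\E/C)=h/p$ and $v(\mu_C)=1-h/p$.
\item[\rm(2)] If $h<p/(p+1)$, then $v(\mu_H)=h$. Moreover, $h(\E/H)=ph$ if $h<1/(p+1)$, and $h(\E/H)=1-h$ if $h>1/(p+1)$.
\item[\rm(3)] If $h\geq p/(p+1)$, then $h(\E/C)=1/(p+1)$ and $v(\mu_C)=p/(p+1)$.
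\end{enumerate}
In cases {\rm(1)} and {\rm(3)}, the canonical subgroup of $\E/C$ is $\E[p]/C$.
\end{theorem}

To obtain the stated values of $v(\mu_C)$, note that $v(p/\mu_C)$ is the sum of the valuations of the $p-1$ non-zero points of $C$ in the formal group. By the Newton polygon of multiplication by $p$, each of these is $h/(p^2-p)$, $(1-h)/(p-1)$ or $1/(p^2-1)$ in the three cases. Note also that if $j(\E)$ reduces to $s$, then $j(\E/C)$ reduces to $s^p$.

Finally, let $p\geq5$. The filtration $w(G)$ of a non-zero holomorphic modular form $G$ modulo $p$ is the least weight in which its $q$-expansion occurs. We use the following facts from \cite[\S\S1--2]{Serre}.

\begin{theorem}\label{filt}
We have $E_{p-1}\equiv1\pmod p$, and the weights in which $G$ occurs are all congruent modulo $p-1$. The series $G|U_p$ is again a modular form modulo $p$, and $w(G^i)=i\,w(G)$. The operator $\theta$ sends forms of weight $w$ modulo $p$ to forms of weight $w+p+1$.
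\end{theorem}

The last assertion extends to weakly holomorphic forms, on multiplying by a power of $\Delta^p$.

\section{Congruences modulo the powers of $p$}

\subsection{The generating functions}

For a variable $X$ and $m\geq0$, define
\[
F_X:=\frac{\psi}{j-X}=q^{\ell+1}+\cdots,\qquad L_m(X):=\Pi^\perp(F_X|T_{p^m}).
\]
Both series lie in $\Z[X][[q]]$. Let $s$ be the reduction of $j_0$, and for $b\geq0$ put
\[
h_b:=\frac1{2p^b},\qquad D_b:=\{X\in\C_p\colon v(X-j_s)\geq\delta h_b\}.
\]
By Lemma \ref{height}, $j_0\in D_0\subset D_1\subset\cdots$. Our main estimate is as follows.

\begin{theorem}\label{L-est}
For any $b,m\geq0$ and $X\in D_b$, we have $v(L_m(X))\geq\nu(m-b)$.
\end{theorem}

Its proof uses a partial fraction expansion of $L_m$.

\begin{lemma}\label{partial}
For every polynomial $P$,
\begin{align}\label{eval}
\{\phi_0P(j),F_X\}=P(X).
\end{align}
If $\E$ has good reduction and $X=j(\E)\neq0,1728$, then
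\begin{align}\label{pf}
L_m(X)=\sum_{|C|=p^m}\lambda_C\,F_{j(\E/C)},\qquad \lambda_C:=\mu_C^{k-2}\,\frac{\phi_0(\E/C)}{\phi_0(\E)}.
\end{align}
\end{lemma}

\pf By \eqref{dj}, the left side of \eqref{eval} is the residue of $-P(j)\,dj/(j-X)$ at $j=\infty$, which is $P(X)$.

Let $\phi=\phi_0P(j)$. By \eqref{adj}, \eqref{eval} and \eqref{geom},
\[
\{\phi,L_m(X)\}=\{\phi|T_{p^m}^*,F_X\}=\frac{(\phi|T^*_{p^m})(\E)}{\phi_0(\E)}=\sum_C\lambda_CP(j(\E/C)).
\]
So the difference of the two sides of \eqref{pf} is $O(q^{\ell+1})$ and pairs to zero with $\phi_0j^i=q^{-\ell-1-i}+\cdots$ for every $i\geq0$. Hence it vanishes. \qed

\noindent{\it Proof of Theorem \ref{L-est}.}
Write $E_{14-k'}=E_4^\alpha E_6^\beta$, where $\alpha\leq2$ and $\beta\leq1$. Put $e=4\alpha+6\beta$ if $p=2$, and $e=2\alpha+3\beta$ if $p=3$. For $p\geq5$, put $e=\alpha$ if $s=0$, $e=\beta$ if $s=1728$, and $e=0$ otherwise.

At any curve with good reduction, $3v(E_4)=v(j)$ and $2v(E_6)=v(j-1728)$. Lemma \ref{height} therefore shows that every $\E$ with reduction $s$ or $s^p$ and with $h(\E)\leq1/2$ satisfies
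\begin{align}\label{phi0}
v(\phi_0(\E))\geq e\,h(\E).
\end{align}
Equality can fail only when $p\leq3$ and $h(\E)=1/2$, and then only on one residue class of that circle.

By \eqref{gauss}, applied to each coefficient of $L_m$, it is enough to treat $X=j(\E)\neq0,1728$, where $h(\E)=h_b$ and equality holds in \eqref{phi0}. For $t\geq0$, define
\[
d_t:=\nu-\big(2\nu+(p-1)e\big)h_{t+1},\qquad \Phi(t):=d_0+\cdots+d_{t-1}.
\]
The numbers $d_t$ increase with $t$ and are less than $\nu$.

Let $|C|=p^m$, and factor $\E\to\E/C$ into $m$ isogenies of degree $p$. Since $h_1<1/(p+1)<h_0<p/(p+1)$, Theorem \ref{KL} shows that every curve in the chain has height $h_t$ for some $t$. A step from height $h$ to height $h'$ is of one of three kinds:
\[
\begin{array}{l|c|c|c}
\text{kernel}&h\to h'&v(\mu)&2\nu\,v(\mu)+e(h'-h)\\ \hline
\text{not canonical}&h_t\to h_{t+1}&1-h_{t+1}&\nu+d_t\\
\text{canonical}&h_{t+1}\to h_t&h_{t+1}&\nu-d_t\\
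\text{canonical}&h_0\to h_0&1/2&\nu
\end{array}
\]
Suppose that $h(\E/C)=h_i$. Summing the last column along the chain and using \eqref{phi0}, we obtain
\begin{align}\label{lambda}
v(\lambda_C)\geq\nu m+\Phi(i)-\Phi(b).
\end{align}
The series $F_{j(\E/C)}$ in \eqref{pf} are integral, so it remains to bound $\Phi(i)-\Phi(b)$.

If $e\leq2\nu$, then $d_0=(p-1)(2\nu-e)/(2p)\geq0$. Thus $\Phi(i)\geq0$ and $\Phi(b)\leq\nu b$, and the theorem follows.

The inequality $e>2\nu$ occurs only in the following four cases:
\[
\begin{array}{c|cccc}
(p,k)&(2,4)&(2,6)&(2,12)&(3,4)\\ \hline
e&10&8&14&5\\
d_t&1-3/2^t&2-3/2^t&5-6/2^t&1-2/3^t
\end{array}
\]
In each of them $d_0<0$, $d_1\geq-1/2$, and $d_t>0$ for $t\geq2$. For $b\geq1$ we therefore still have $\Phi(i)-\Phi(b)\geq-\nu b$.

To treat $b=0$, observe that $\Phi(i)-\Phi(1)\geq-1/2$ for all $i$. Hence every coefficient of $L_m$ has valuation at least $\nu m-1/2$ on $D_1$. These coefficients lie in $\Z[X]$, while $j_s\in\Z$ and $\delta h_1\in\{1,3\}$. By \eqref{gauss}, their minimal valuations on $D_1$ are integers. So $v(L_m)\geq\nu m$ on $D_1$, which contains $D_0$. \qed

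\subsection{A fundamental lemma}

Theorem \ref{L-est} allows a different cusp form to be subtracted for each $m$. We now replace these by a single one.

Put $T:=p^{-\nu}T_p$. Decompose $S_k(\Q_p)=S^-\oplus S^+$, where the eigenvalues of $T$ have negative valuation on $S^-$ and non-negative valuation on $S^+$. Write $g=g^-+g^+$ accordingly. The powers of $T$ are bounded on $S^+$, and the powers of $T^{-1}$ tend to zero on $S^-$. Hence there is a least integer $\sigma\geq0$ such that
\begin{align}\label{sigma}
v(g^+|T^i)\geq\nu-\sigma,\qquad v(g^-|T^{-1-i})\geq\nu-\sigma
\end{align}
for all $g\in S_k(\Z_p)$ and $i\geq0$.

If $p^{a}T_p^{-1}$ preserves $S_k(\Z_p)$ for an integer $0\leq a<\nu$, then $S^+=0$ and $\sigma\leq a$. In particular, $\sigma=0$ if $p$ is ordinary in weight $k$.

\begin{lemma}\label{shadow}
Let $G\in qR[[q]]$ and $c\geq0$. Suppose that $v(\Pi^\perp(G|T_{p^m}))\geq\nu m-c$ for all $m\geq0$. Put
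\[
G_m:=\Pi^\perp(G|T^m),\qquad g_m:=\Pi(G_m|T_p),\qquad \gamma:=\inf_mv(g_m).
\]
Then $\gamma\geq-c$, and there is $f\in S_k(K)$ such that for all $m\geq0$,
\[
v\big((G-f)|U_p^m\big)\geq\nu m+\min\{-c,\ \gamma-\sigma\}\geq\nu m-c-\sigma.
\]
\end{lemma}

\pf Since $k-1=2\nu+1$, \eqref{rec} shows that $p^{-\nu m}T_{p^m}$ is a monic polynomial of degree $m$ in $T$ with integer coefficients. Conversely, $T^m$ is then an integral combination of the operators $p^{-\nu i}T_{p^i}$ with $i\leq m$. Thus $v(G_m)\geq-c$, and so $\gamma\geq-c$.

After subtracting $\Pi G$, we may assume that $G=G_0$. As $T$ preserves $S_k(K)$, we have $G_m|T=G_{m+1}+p^{-\nu}g_m$. By induction,
\[
G|T^m=G_m+p^{-\nu}\sum_{i<m}g_i|T^{m-1-i}.
\]
The series $f:=p^{-\nu}\sum_{i\geq0}g_i^-|T^{-1-i}$ converges in $S_k(K)$, and
\[
(G-f)|T^m=G_m+p^{-\nu}\sum_{i<m}g_i^+|T^{m-1-i}-p^{-\nu}\sum_{i\geq m}g_i^-|T^{m-1-i}.
\]
By \eqref{sigma}, this has valuation at least $\min\{-c,\gamma-\sigma\}$. The same bound then holds for $p^{-\nu m}(G-f)|T_{p^m}$, and \eqref{UT} completes the proof. \qed

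\subsection{Proofs of Theorem \ref{Th-1} and Corollary \ref{Cor}}

\noindent{\it Proof of Theorem \ref{Th-1}.}
We have $(j-j_0)^rF=\psi P(j)$ with $P\in R[X]$ and $\deg P<\ell+r$. Hence $F$ is an $R$-linear combination of an element of $S_k(R)$ and the forms $\psi/(j-j_0)^i$ with $1\leq i\leq r$. Moreover,
\begin{align}\label{taylor}
L_m(X)=\sum_{i\geq1}\Pi^\perp\left(\frac{\psi}{(j-j_0)^i}\Big|T_{p^m}\right)(X-j_0)^{i-1}.
\end{align}
Since $j_0$ is a centre of $D_b$, Theorem \ref{L-est} and \eqref{gauss} yield
\[
v\big(\Pi^\perp(F|T_{p^m})\big)\geq\nu(m-b)-(r-1)\delta h_b.
\]
The left side is an integer or $\infty$, and $(r-1)\delta h_b<1$ by the choice of $b$. So Lemma \ref{shadow} applies with $c=\nu b$. \qed

The logarithmic growth in $r$ cannot be avoided. Take $p=5$, $k=4$ and $F=E_4/j^{5^a}$. Then $F\equiv\Delta^{5^a}$, and so $F|U_5^a\equiv\Delta\pmod5$. Together with Theorem \ref{Th-1}, this gives $a\leq\eps(F)\leq a+1$.

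\noindent{\it Proof of Corollary \ref{Cor}.}
The form in \eqref{c1} is $F_{1728}$ in weight $6$. Those in \eqref{c3} are $F_{j_0}/21952$ with $j_0=9938375/21952$. The form in \eqref{c2} is $\Delta+1728F_{1728}$ in weight $12$. Hence every case except \eqref{c2} for $p=7$ follows from Theorem \ref{Th-1} with $r=1$. The case $m=0$ of \eqref{main} shows that $c_p\in\Z_p$.

Now let $p=7$, $k=12$ and $G=F_{1728}$. Since $\tau(7)=-7\cdot2392$ and $7\nmid2392$, we have $\sigma\leq1$. Lemma \ref{shadow} applies with $c=0$, so it suffices to prove that $\gamma\geq1$.

Let $u_m(X)$ be the coefficient of $q^2$ in $L_m(X)$. If $X=j(\E)$ and $h(\E)=1/2$, then by \eqref{pf},
\[
L_m(X)-u_m(X)G=\sum_C\lambda_C\big(F_{j(\E/C)}-F_{1728}\big).
\]
Here $v(\lambda_C)\geq5m$ by \eqref{lambda}, and every $j(\E/C)$ reduces to $1728$. So each coefficient of the left side has valuation greater than $5m$. By \eqref{gauss}, this remains true at $X=1728$.

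Thus every $7^{-5m}L_m(1728)$, and hence every $G_m$, is congruent modulo $7$ to a scalar multiple of $G$. Finally, $G=\Delta^2/E_6^2\equiv\Delta^2\pmod7$, and the coefficient of $q^7$ in $\Delta^2$ is $-985824=-7\cdot140832$. Therefore $\Pi(G|T_7)\equiv0\pmod7$, and $\gamma\geq1$. \qed

\section{The optimal constants}

\subsection{Proof of Theorem \ref{Th-2}}

Since $\delta=1$, the form $\phi_0$ takes unit values at all the curves considered below. So $v(\lambda_C)=2\nu\,v(\mu_C)$.

We begin with the upper bound. Let $X=j(\E)$ with $v(X-j_0)\geq p/(p+1)$, so that $h(\E)\geq p/(p+1)$. An isogeny $\E\to\E/C$ of degree $p^m$ is multiplication by $p^i$ followed by a cyclic isogeny of degree $p^t$, where $m=2i+t$.

If $t=0$, its term in \eqref{pf} is $p^{\nu m}F_X$, and all Taylor coefficients of this series at $X=j_0$ are divisible by $p^{\nu m}$. If $t\geq1$, the first step of the cyclic isogeny falls under case (3) of Theorem \ref{KL}. All later steps fall under case (1), by the last assertion of that theorem. Hence
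\[
v(\lambda_C)\geq2\nu\left(i+\frac{tp}{p+1}\right)\geq\nu m+\nu\,\frac{p-1}{p+1}.
\]
It follows from \eqref{gauss} and \eqref{taylor} that $v(\Pi^\perp(F|T_{p^m}))\geq\nu m-\max\{0,x_r\}$, where
\[
x_r:=\frac{(r-1)p-\nu(p-1)}{p+1}=r-\frac k2+\frac{k-1-r}{p+1}.
\]
For $k/2\leq r\leq k-1$ we have $0\leq k-1-r\leq\nu\leq p$, so $\lfloor x_r\rfloor=r-k/2$. For smaller $r$ we have $x_r<x_{k/2}<1$. Since valuations on $R$ are integers, Lemma \ref{shadow} applies with $c=\max\{0,r-k/2\}$. As $\sigma=0$, this proves the upper bound.

For the lower bound, let $k/2<r\leq k-1$ and $F=\psi/(j-j_0)^r$. Put $i:=k-1-r$, so that $0\leq i<2\nu$. Define
\[
\phi:=\phi_0\,(j-j_0^{\,p})^i,\qquad \Psi(X):=\{\phi,F_X|T_p\}\in R[X].
\]
Suppose that $X=j(\E)$ and that $h=v(X-j_0)$ lies strictly between $1/(p+1)$ and $p/(p+1)$. By Lemma \ref{partial},
\[
\Psi(X)=\sum_{|C|=p}\lambda_C\big(j(\E/C)-j_0^{\,p}\big)^i.
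\]
By Lemma \ref{height} and Theorem \ref{KL}, the term $C=H$ has valuation
\[
2\nu h+i(1-h)=i+(2\nu-i)h.
\]
Every other term has valuation $i+(2\nu-i)(1-h/p)$, which is larger. Since $2\nu-i=r-1$, we have $v(\Psi(X))=i+(r-1)v(X-j_0)$ on an open annulus. By \eqref{gauss}, the coefficient of $(X-j_0)^{r-1}$ in $\Psi$ has valuation exactly $i$. That is,
\begin{align}\label{exact}
v\big(\{\phi,F|T_p\}\big)=k-1-r.
\end{align}

If \eqref{main} holds for $f$ and $\eps$, then its cases $m=0,1$ give $v((F-f)|T_p)\geq\nu-\eps$. The series $\phi$ is integral and $\{\phi,f|T_p\}=0$. So \eqref{exact} implies $k-1-r\geq\nu-\eps$, which means that $\eps\geq r-k/2$. \qed

\subsection{Proof of Theorem \ref{Th-3}}

We first attach a form of weight $2-k$ to a prime that is not ordinary.

\begin{lemma}\label{nonord}
Suppose that $k\leq p+1$ and that $p$ is not ordinary in weight $k$. Then there is a form $\phi=\phi_0P(j)$ over $\F_p$, with non-zero principal part $\sum_{n=1}^{\ell}b_nq^{-pn}$, such that
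\begin{enumerate}
\item[\rm(a)] $P$ vanishes at the reduction of $j_0$ whenever $\eps(F_{j_0})=0$;
\item[\rm(b)] $\theta\phi\neq0$.
\end{enumerate}
\end{lemma}

\pf Here $S_k\neq0$, so $p\geq11$. Write $a_g(n)$ for the coefficients of a series $g$. Modulo $p$ we have $T_p=U_p$, and this operator is not surjective on $S_k(\F_p)$. So there are $b_1,\dots,b_\ell\in\F_p$, not all zero, with
\begin{align}\label{bn}
\sum_{n=1}^\ell b_na_g(pn)=0\qquad\text{for all }g\in S_k(\F_p).
\end{align}
Choose $P$ so that $\phi=\phi_0P(j)=\sum b_nq^{-pn}+O(q^{-\ell})$. By \eqref{bn}, the error term pairs to zero with $S_k(\F_p)$. The first $\ell$ coefficients of a cusp form are arbitrary, so the error term has no pole.

Suppose that $\eps(F_{j_0})=0$. Then \eqref{main} with $m=0,1$ gives $f\in S_k(R)$ with $F_{j_0}|U_p\equiv f|U_p\pmod p$. By \eqref{eval} and \eqref{bn},
\[
P(j_0)\equiv\sum b_na_{F_{j_0}}(pn)\equiv\sum b_na_f(pn)\equiv0\pmod p.
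\]
This proves (a).

Suppose that $\theta\phi=0$. Then $G:=\Delta^{p\ell}\phi$ is a non-zero holomorphic form of weight $12p\ell+2-k$ and a power series in $q^p$. Hence $G=G_1^p$ with $G_1=G|U_p$. By Theorem \ref{filt},
\[
w(G_1)=w(G)/p<12\ell,\qquad w(G_1)\equiv12\ell+2-k\pmod{p-1}.
\]
Since $k-2\leq p-1$, we get $w(G_1)=2-k'-t(p-1)$ for some $t\geq0$. This is negative or equal to $2$, and there are no non-zero holomorphic forms of such weights. This proves (b). \qed

\noindent{\it Proof of Theorem \ref{Th-3}.}
(1) The ``if'' part is contained in Theorem \ref{Th-1}. Conversely, suppose that $\eps(F_{j_0})=0$ for all $j_0$ but that $p$ is not ordinary, and take $\phi$ as in Lemma \ref{nonord}.

Every supersingular invariant lies in $\F_{p^2}$, and so is the reduction of some $j_0$. By (a) and \eqref{hasse}, $\phi$ is divisible by $E_{p-1}$. It is therefore also a weakly holomorphic form of weight $3-k-p$. Then $\theta\phi$ has weight $4-k\leq0$, and it vanishes at infinity because the principal part of $\phi$ is a polynomial in $q^{-p}$. Hence $\theta\phi=0$, contradicting (b).

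(2) Let $k=16$ and $p=59$. Then $\ell=1$, $\phi_0=E_4E_6/\Delta^2$, and
\[
\psi=\Delta E_4=\sum_{n\geq1}a(n)q^n=q+216q^2-3348q^3+\cdots.
\]
It is known that $59\mid a(59)$; see \cite{BC}. Lemma \ref{nonord} therefore gives a form
\[
\phi=\phi_0P(j)=q^{-59}+\sum_{n\geq0}c(n)q^n
\]
over $\F_{59}$. By (a), it suffices to show that $P$ has no supersingular root in $\F_{59}$.

For $n\in\{2,3\}$, let $\phi_n$ be the form of weight $-14$ equal to $q^{-n}+O(q^{-1})$. Since $\{\phi_n,\psi\}=0$, its principal part is $q^{-n}-a(n)q^{-1}$. The forms $\phi|T_n^*-a(n)\phi$ and $E_{58}^{14}\phi_n^{59}$ both have weight $-14$ and have the same principal part modulo $59$. Hence they are equal, and comparing coefficients of $q$ gives $n^{15}c(n)=a(n)c(1)$. Thus
\[
\theta\phi=c(1)\,(q-12q^2+12q^3+\cdots).
\]
This is a cusp form of weight $46$, and so is determined by its first three coefficients. Modulo $59$,
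\[
\Delta^3E_4E_6\,j^2=q+31q^2+46q^3+\cdots,\qquad \Delta^3E_4E_6\,j=q^2-5q^3+\cdots.
\]
It follows that
\begin{align}\label{46}
\theta\phi=c(1)\,\Delta^3E_4E_6\,(j^2+16j+46),
\end{align}
and $c(1)\neq0$ by (b).

On the other hand, in weight $46$ we have
\[
\theta\phi=P(j)\,\theta\phi_0-P'(j)\,\phi_0\,E_{58}E_4^2E_6/\Delta.
\]
Here $\theta\phi_0$ is $\Delta^3E_4E_6$ times a polynomial in $j$, as is every weakly holomorphic form of weight $46$. By \eqref{hasse}, $E_{58}E_4^2E_6/\Delta^6$ is a polynomial in $j$ that vanishes at every supersingular invariant. Comparing with \eqref{46}, we see that a supersingular root of $P$ is a root of $X^2+16X+46$. The discriminant of this quadratic is $72\equiv13$, which is not a square modulo $59$. So it has no root in $\F_{59}$.

The example is the case $j_0=0$, which is supersingular because $59\equiv2\pmod3$. \qed

\section{Concluding Remarks}

We have shown that the congruence \eqref{main} holds at every prime with an explicit constant, that $\eps=0$ for simple poles at ordinary primes, and that $\eps=0$ is false in general. This answers the two questions left open in \cite{BGKMR}.

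Two finer points remain. We have not determined the exact value of $\eps(F)$ for every individual $F$. We have also not decided \eqref{c2} at primes $p>7$ that divide $\tau(p)$. By \cite{LR}, the only such prime below $10^{10}$ with $p\equiv3\pmod4$ is $2411$. Theorem \ref{Th-3} shows that at this prime $\eps=0$ fails in weight $12$ for some supersingular pole, but it does not say whether $j_0=1728$ is such a pole.

\end{document}
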